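\documentclass[a4paper,USenglish]{lipics-v2016}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{xcolor,colortbl}

\newcommand{\NP}{\mathsf{NP}}
\newcommand{\Ptime}{\mathsf{P}}
\newcommand{\Wh}{\mathsf{W}}
\newcommand{\XNLP}{\mathsf{XNLP}}
\newcommand{\VMC}{\mathsf{VMC}}
\newcommand{\SP}{\mathsf{SP}}
\newcommand{\CM}{\mathsf{CM}}
\newcommand{\SAT}{3\text{-}\mathsf{SAT}}
\newcommand{\Rd}{\mathit{R}}
\newcommand{\Wr}{\mathit{W}}
\newcommand{\RW}{\mathit{RW}}
\newcommand{\bigO}[1]{\mathcal{O}(#1)}
\newcommand{\newcell}{\cellcolor{black!15}}
\newcommand{\problembox}[3]{\par\addvspace{.5\baselineskip}\noindent
  \fbox{\parbox{0.97\textwidth}{\emph{#1}\\
  \textbf{Input:} #2\\ \textbf{Question:} #3}}\par\addvspace{.5\baselineskip}}

\begin{document}

\title{On the Remaining Cases of Verifying Memory Coherence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
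Verifying memory coherence ($\VMC$) is the problem of deciding whether the operations that several processes have performed on one memory location can be arranged into a legal sequence.
Cantin, Lipasti, and Smith proved it $\NP$-complete and classified its restrictions, except for two that they left open: processes with at most two reads or writes, and read-modify-write operations that write each value at most twice.

We show that both cases are $\NP$-complete.
For either kind of operation, hardness holds even if the two restrictions are imposed together.
This completes the classification.

We then take the number of processes as a parameter and prove that $\VMC$ is $\XNLP$-complete, already for three data values.
The proof shows that recognizing the shuffle of $t$ binary words is $\XNLP$-complete, where $\Wh[2]$-hardness was known.
\end{abstract}

\section{Introduction}
\label{Section:Introduction}

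A shared memory is coherent if all processes agree on one order of the accesses to each location.
This is among the most basic guarantees that a multiprocessor gives, and even weak memory models usually keep it.
It is maintained by intricate cache protocols, which may fail because of design errors or physical faults.
A natural way to detect such failures is to run a program, record what each process has read and written, and ask whether a coherent memory could have produced the record.

The complexity of such tests was first studied by Gibbons and Korach~\cite{GK97}, who showed that testing sequential consistency is $\NP$-complete.
Cantin, Lipasti, and Smith~\cite{CLS05} proved that the hardness persists for a single location.
The latter problem is called verifying memory coherence ($\VMC$).

Whoever designs a test has some control over the record.
The test may use short processes, it may avoid writing the same value often, or it may use few processes.
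Cantin et al.\ studied these three restrictions, both for plain reads and writes and for atomic read-modify-write operations.
Two cases resisted their analysis and were stated as open problems.
The first asks about two reads or writes per process.
It lies between a polynomial-time algorithm for one operation and $\NP$-hardness for three.
The second asks about read-modify-writes where each value is written at most twice.
Again, one is easy and three is hard.
To the best of our knowledge, neither question has been answered since.

Our first contribution is an answer to both.
We show that $\VMC$ is $\NP$-complete if each process has at most two operations and, at the same time, each value is written at most twice.
This holds for reads and writes as well as for read-modify-writes.
Since lowering either bound to one leads to a polynomial case, the border of tractability is now known exactly.

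The two proofs are elementary, but use different ideas.
A write in a process of length two can be tied to only one other operation, so it is bounded in time from only one side.
We observe that two such writes still express that a given value is not the last among three, or not the first.
Taken together, these constraints express betweenness.
For read-modify-writes, a legal sequence is an Eulerian trail in a graph of indegree two.
We make the trail pass twice through a series of gadgets and use the first pass to evaluate a formula.

Our second contribution concerns the number $t$ of processes.
For fixed $t$, the problem is solvable in polynomial time~\cite{GK97,CLS05}, with a degree that grows with $t$.
We determine its parameterized complexity: $\VMC(t)$ is complete for the class $\XNLP$, and hence hard for every level of the $\Wh$-hierarchy.
Three data values are enough.
The main step is the same result for deciding whether a binary word is an interleaving of $t$ given words.

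The table shows the resulting picture.
Gray entries are new, the others are from~\cite{CLS05}.
\begin{center}
\begin{tabular}{|l|c|c|}
\hline
Restriction & Reads and writes & Read-modify-writes\\
\hline\hline
$1$ operation per process & $\Ptime$ & $\Ptime$\\
$2$ operations per process & \newcell $\NP$-complete & $\NP$-complete\\
\hline
$1$ write per value & $\Ptime$ & $\Ptime$\\
$2$ writes per value & $\NP$-complete & \newcell $\NP$-complete\\
\hline
$2$ operations and $2$ writes & \newcell $\NP$-complete & \newcell $\NP$-complete\\
\hline
$3$ values, parameter $t$ & \newcell $\XNLP$-complete & \newcell $\XNLP$-complete\\
\hline
\end{tabular}
\end{center}

Testing has been studied for many memory models, see~\cite{FMSS15} for a uniform treatment.
In~\cite{MPV20}, the related problem of predicting data races was shown to be $\Wh[1]$-hard in the number of threads.
Disjunctive ordering constraints of the kind we use are familiar from scheduling~\cite{MSS04} and from the study of ordering problems~\cite{GM06}.
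Eulerian walks under precedence constraints that are given by paths were shown to be hard to find in~\cite{KLM12}.

Recognizing the shuffle of a given list of words is $\NP$-complete by~\cite{Man83,WH84}.
With the number of words as the parameter, $\Wh[2]$-hardness was proven in~\cite{RV13} and extended to binary words in~\cite{BBBKTW16}.
The class $\XNLP$ goes back to~\cite{EST15} and was developed in~\cite{BGNS21}, from where we take the starting point of our reduction.

\section{Preliminaries}
\label{Section:Prelim}

We introduce the problem, following~\cite{CLS05}, and the notions from parameterized complexity that we need.

\subparagraph*{Memory Coherence.}
We consider one memory location that holds a value from a finite set $D$.
There are three kinds of \emph{operations}, with $d,e\in D$.
A \emph{read} $\Rd(d)$ is enabled if the location holds $d$, and leaves it unchanged.
A \emph{write} $\Wr(e)$ is always enabled and sets the location to $e$.
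A \emph{read-modify-write} $\RW(d,e)$ is enabled if the location holds $d$, and sets it to $e$.
We say that $\Wr(e)$ and $\RW(d,e)$ \emph{write} the value $e$.
Reads and writes are called \emph{simple}.

A \emph{history} is a finite sequence of operations.
It records the behavior of one process.
An \emph{interleaving} of sequences $h_1,\dots,h_t$ is a sequence that can be partitioned into subsequences equal to $h_1,\dots,h_t$.
An interleaving of histories is called a \emph{schedule}.
It is \emph{coherent} for an initial value $d_0$ if, when it is executed from $d_0$, each operation is enabled at its turn.

\problembox{Verifying Memory Coherence $(\VMC)$}
{Histories $h_1,\dots,h_t$ over a set of values $D$, and an initial value $d_0\in D$.}
{Is there a schedule of $h_1,\dots,h_t$ that is coherent for $d_0$?}

The problem is in $\NP$, since a schedule can be guessed and executed.
We call an instance \emph{$(\ell,r)$-bounded} if every history has at most $\ell$ operations and every value is written at most $r$ times in total.

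One may additionally prescribe the final value of the location.
This does not affect our results.
For simple operations, add a history that writes a fresh value and declare this value final.
In our instances with read-modify-writes, all coherent schedules end in the same value.

\subparagraph*{Parameterized Complexity.}
An instance of a parameterized problem is a pair $(x,k)$ of an input and a number.
The class $\XNLP$ consists of the parameterized problems that can be solved by a nondeterministic algorithm using $f(k)\cdot|x|^{\bigO{1}}$ time and $f(k)\cdot\log|x|$ space, for a computable function $f$.
Hardness is defined by \emph{parameterized logspace reductions}.
These run in space $f(k)+\bigO{\log|x|}$ and produce a parameter that is bounded by a computable function of $k$.
An $\XNLP$-hard problem is $\Wh[i]$-hard for all $i\geq 1$~\cite{BGNS21}.

We will reduce from the acceptance problem for nondeterministic nondecreasing checking counter machines.
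Such a \emph{counter machine} has $k$ counters with values in $[0..n]$, all initially zero, and a sequence of $r$ \emph{checks}.
A check is a tuple $(i,i',v,v')\in[1..k]^2\times[0..n]^2$.
The machine performs the checks in order.
Before each of them, it may increase any of its counters, up to $n$.
The check fails if counter $i$ has value $v$ and counter $i'$ has value $v'$.

\problembox{Counter Machine Acceptance $(\CM)$}
{A counter machine with $k$ counters, all numbers given in unary.}
{Is there a run in which no check fails?}

\begin{theorem}[\cite{BGNS21}]\label{Theorem:CM}
$\CM(k)$ is $\XNLP$-complete.
\end{theorem}

\section{Short Histories and Rare Values}
\label{Section:Short}

We first bound the length of the histories and the number of writes per value.
The following two theorems answer the questions from~\cite{CLS05}.
We give the constructions here and prove their correctness in Appendix~\ref{Appendix:Short}.

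\subparagraph*{Reads and Writes.}

\begin{theorem}\label{Theorem:Simple}
$\VMC$ is $\NP$-complete on $(2,2)$-bounded instances with simple operations only.
\end{theorem}

We reduce from \emph{Betweenness}, which is $\NP$-complete by~\cite{Opa79}.
An instance consists of a finite set $X$ and a set $C$ of triples $(p,x,q)$ of distinct elements of $X$.
A solution is a linear order $\prec$ on $X$ such that every triple satisfies $p\prec x\prec q$ or $q\prec x\prec p$.

A coherent schedule of simple operations falls into \emph{blocks}, each consisting of a write and the reads up to the next write.
A value that is written once has a single block.
It can thus serve as a point in time, to which any number of histories may refer by reading it.
We use one such value for each element of $X$.
A value that is written twice has two blocks, and a read may lie in either of them.
This provides a disjunction.

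The values of our instance are the elements of $X$, two values $v_c$ and $v'_c$ for each $c\in C$, and an initial value that no operation mentions.
For each $x\in X$, there is the history $\Wr(x)$.
For each triple $c=(p,x,q)$, there are six histories:
\begin{align}
&\Wr(v_c).\Rd(p), && \Wr(v_c).\Rd(q), && \Rd(x).\Rd(v_c), \label{Eq:NotLast}\\
&\Rd(p).\Wr(v'_c), && \Rd(q).\Wr(v'_c), && \Rd(v'_c).\Rd(x). \label{Eq:NotFirst}
\end{align}
Those in~\eqref{Eq:NotLast} prevent $x$ from being the last of the three elements.
Those in~\eqref{Eq:NotFirst} prevent it from being the first.
The instance is $(2,2)$-bounded and can be computed in polynomial time.
Hence, Theorem~\ref{Theorem:Simple} follows from the next lemma.

\begin{lemma}\label{Lemma:Simple}
The histories have a coherent schedule if and only if $(X,C)$ has a solution.
\end{lemma}

\subparagraph*{Read-Modify-Writes.}

\begin{theorem}\label{Theorem:RMW}
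$\VMC$ is $\NP$-complete on $(2,2)$-bounded instances with read-modify-write operations only.
\end{theorem}

We view the values as the vertices of a directed multigraph, and an operation $\RW(d,e)$ as an edge from $d$ to $e$.
A coherent schedule is then an Eulerian trail that starts in $d_0$ and respects the order within each history.
The instance is $(2,2)$-bounded if all indegrees are at most two and the order constraints are disjoint pairs of edges.
A pair $(f,f')$ requires $f$ to be taken before $f'$.
Each edge outside the pairs is a history of its own.

We reduce from $\SAT$.
Let $\varphi$ have variables $x_1,\dots,x_n$ and $m\geq1$ clauses, each with three literals.
Set $N=n+2m$.
The graph has \emph{junctions} $s_0,\dots,s_N$, where $s_0$ is the initial value, and a \emph{return edge} from $s_N$ to $s_0$.
Any two consecutive junctions $s$ and $s'$ are connected by a gadget of one of three types, with fresh inner vertices.
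\begin{itemize}
\item A \emph{variable gadget} for $x_i$ consists of two internally disjoint paths from $s$ to $s'$, each with $3m$ edges.
One path belongs to the literal $x_i$, the other to $\neg x_i$.
For each occurrence of a literal in $\varphi$, we reserve a separate edge on the path of that literal.
\item An \emph{or-gadget} has two inner vertices $p,q$ and the six edges $sp$, $sq$, $pq$, $qp$, $ps'$, and $qs'$.
\item A \emph{choice gadget} consists of two parallel edges $e$ and $e'$ from $s$ to $s'$.
\end{itemize}
The $n$ variable gadgets come first.
Then, for each clause, there is an or-gadget followed by a choice gadget.
If $o_1,o_2,o_3$ are the edges reserved for the three literals of the clause, we add the pairs
\begin{align}
(o_1,\,sp),\qquad (o_2,\,qp),\qquad (pq,\,e),\qquad (o_3,\,e'). \label{Eq:Pairs}
\end{align}
No edge is in two pairs, and no vertex has indegree above two.
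So the instance is $(2,2)$-bounded.

An Eulerian trail passes through the series of gadgets twice.
The first pass selects one literal per variable.
In each choice gadget, it has to take $e$ or $e'$.
The pairs allow it to take $e'$ only if the third literal was selected, and $e$ only if one of the first two was.
Theorem~\ref{Theorem:RMW} follows from the next lemma.

\begin{lemma}\label{Lemma:RMW}
The graph has an Eulerian trail from $s_0$ that respects all pairs if and only if $\varphi$ is satisfiable.
\end{lemma}

For both kinds of operations, $\VMC$ can be solved in polynomial time if all histories have length one, or if no value is written twice~\cite{CLS05}.
Together with the two theorems, this yields a dichotomy.

\begin{corollary}
Let $\ell,r\in\{1,2,\dots\}\cup\{\infty\}$.
On $(\ell,r)$-bounded instances with only simple operations, $\VMC$ is in $\Ptime$ if $\min\{\ell,r\}=1$, and $\NP$-complete otherwise.
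The same holds for instances with only read-modify-writes.
\end{corollary}

\section{Few Processes}
\label{Section:Few}

The instances of the previous section have many histories and many values.
We now turn to the opposite situation, where there are few but long histories.

\begin{theorem}\label{Theorem:VMCt}
$\VMC(t)$ is $\XNLP$-complete.
Hardness holds for three values, both with only simple operations and with only read-modify-writes.
\end{theorem}

For membership, we guess the schedule one operation at a time.
It suffices to store the current value and one position per history, which takes $\bigO{t\log n}$ bits on an input of size $n$.
For hardness, we go through the following problem.

\problembox{Shuffle Product $(\SP)$}
{Words $u_1,\dots,u_t$ and $w$ with $|w|=|u_1|+\dots+|u_t|$.}
{Is $w$ an interleaving of $u_1,\dots,u_t$?}

\begin{theorem}\label{Theorem:SP}
$\SP(t)$ is $\XNLP$-complete, even over a binary alphabet.
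\end{theorem}

Membership is shown as for $\VMC(t)$.
The reduction from $\CM(k)$ has three steps, which we describe next.
Their correctness is proven in Appendix~\ref{Appendix:Few}.

\subparagraph*{From Counters to Tapes.}
We start with a more liberal problem in which a position of a word may match several letters.
Let $\Gamma$ be a set of \emph{commands}.
A \emph{cell} is a subset of $\Gamma$, and a \emph{tape} is a sequence of cells.
A list of tapes \emph{executes} a word $g_1\dots g_\ell\in\Gamma^*$ if the tapes have an interleaving $C_1\dots C_\ell$ with $g_j\in C_j$ for all $j\in[1..\ell]$.

Consider a counter machine with $k\geq1$ counters, bound $n$, and $r$ checks.
Let $\Gamma=[0..r]$, $L=r+1$, and $F=k(n+1)L$.
Counter $i$ is represented by a tape $\tau_i$ with $(n+1)L$ cells, numbered from zero.
The cell with number $p$ has \emph{value} $\lfloor p/L\rfloor$.
Every cell contains the command $0$, which serves to increase counters.
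If the $j$-th check is $(i,i',v,v')$, we put the command $j$ into all cells of $\tau_i$ whose value differs from $v$, and into all cells of $\tau_{i'}$ whose value differs from $v'$.
Executing $j$ thus requires a counter that makes the check succeed.
It also advances the tape of that counter, which is why each value is repeated $L$ times.
A further tape $\tau_0$, consisting of $rF$ cells $\{0\}$, absorbs the commands that are not needed.
We set
\begin{align*}
\gamma=0^F.\,1.\,0^F.\,2\ \dots\ 0^F.\,r.\,0^{F-r}.
\end{align*}
The length of $\gamma$ is $(r+1)F$, the total number of cells.

\begin{lemma}\label{Lemma:Tapes}
The tapes $\tau_0,\dots,\tau_k$ execute $\gamma$ if and only if the machine has a run in which no check fails.
\end{lemma}

\subparagraph*{From Tapes to Words.}
To remove the sets, we need an encoding in which one cell matches several commands.
All cells and all commands will use the same multiset of letters, respectively, and differ only in their order.
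The key observation is that $yzyz$ can be obtained by interleaving $yz$ with either of $yz$ and $zy$, while $yyzz$ can only be obtained from the former.

We work over the alphabet $\{\#,y,z,\$,\%\}$.
A cell $C$ and a command $g$ are encoded by
\begin{align*}
\langle C\rangle&=\#.\,\alpha_0\$\,\dots\,\alpha_r\$, &&\text{where } \alpha_j=yz \text{ if } j\in C, \text{ and } \alpha_j=zy \text{ otherwise},\\
\langle g\rangle&=\#.\,\beta_0\$\%\,\dots\,\beta_r\$\%, &&\text{where } \beta_j=yyzz \text{ if } j=g, \text{ and } \beta_j=yzyz \text{ otherwise}.
\end{align*}
We extend $\langle-\rangle$ to sequences by concatenation.
The letters that the cells do not provide come from a single \emph{helper} word $u=(yz\%)^{(r+1)|\gamma|}$.

\begin{lemma}\label{Lemma:Words}
The tapes $\tau_0,\dots,\tau_k$ execute $\gamma$ if and only if $\langle\gamma\rangle$ is an interleaving of $\langle\tau_0\rangle,\dots,\langle\tau_k\rangle$ and $u$.
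\end{lemma}

\subparagraph*{From Words to Binary Words.}
It remains to encode letters so that a code word cannot be assembled from pieces of several words.
We use runs that are too long for the idle words to supply.
Given an instance of $\SP$ with $t$ words over the alphabet $[1..\sigma]$, define a homomorphism $\psi$ into $\{a,b\}^*$ by
\begin{align*}
\psi(i)=a\,b^{\,i}\,a^{\,t}\,b^{\,\sigma t}.
\end{align*}

\begin{lemma}\label{Lemma:Binary}
The word $w$ is an interleaving of $u_1,\dots,u_t$ if and only if $\psi(w)$ is an interleaving of $\psi(u_1),\dots,\psi(u_t)$.
\end{lemma}

In Lemma~\ref{Lemma:Words}, each letter occurs in $\langle\gamma\rangle$ as often as in the other words together.
Hence, the lengths still match after applying $\psi$.
The three steps turn a machine with $k$ counters into an instance with $t=k+2$ binary words.
Each step can be carried out with a constant number of counters of logarithmic size.
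With Theorem~\ref{Theorem:CM}, this proves Theorem~\ref{Theorem:SP}.

\subparagraph*{From Words to Histories.}
To obtain Theorem~\ref{Theorem:VMCt}, we let $t$ processes write the words $u_1,\dots,u_t$.
One more process reads $w$ and resets the location after each letter.

\begin{lemma}\label{Lemma:Histories}
There is a logspace reduction that maps an instance of $\SP$ with $t$ binary words to an equivalent instance of $\VMC$ with $t+1$ histories and three values.
The operations can be chosen to be all simple, or all read-modify-writes.
\end{lemma}

\section{Discussion}
\label{Section:Discussion}

Our results say what a test has to provide in order to be checked efficiently.
If all written values are distinct, every read identifies its write, and coherence is easy to verify.
Once a read has two candidates, the problem is $\NP$-complete, and cutting the processes down to two operations does not help.
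Using few processes leads to a polynomial running time, but its degree has to depend on their number unless all levels of the $\Wh$-hierarchy are fixed-parameter tractable.

The reduction behind Theorem~\ref{Theorem:VMCt} uses a third value to separate consecutive letters.
We do not know whether the theorem also holds for a Boolean location.

\newpage
\appendix

\section{Proofs for Section~\ref{Section:Short}}
\label{Appendix:Short}

\begin{proof}[Proof of Lemma~\ref{Lemma:Simple}]
Assume there is a coherent schedule.
No operation reads the initial value, so every operation lies in a block, and all operations of a block have the same value.
If an operation precedes another one with a different value, then the block of the first precedes the block of the second.
Each $x\in X$ is written once and thus has exactly one block.
Let $\prec$ be the order of these blocks.

Consider a triple $c=(p,x,q)$, and let $B$ be the block that contains $\Rd(v_c)$.
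By the history $\Rd(x).\Rd(v_c)$, the block of $x$ precedes $B$.
The block $B$ starts with one of the two writes of $v_c$.
In its history, this write is followed by $\Rd(p)$ or by $\Rd(q)$, so $B$ precedes the block of $p$ or that of $q$.
Hence, $x\prec p$ or $x\prec q$.

Similarly, let $B'$ be the block that contains $\Rd(v'_c)$.
It precedes the block of $x$.
It starts with a write that, in its history, comes after $\Rd(p)$ or after $\Rd(q)$.
Hence, $p\prec x$ or $q\prec x$.
So $x$ is neither the last nor the first of the three elements, and $\prec$ is a solution.

For the converse, let $\prec$ be a solution.
The histories of a triple are symmetric in $p$ and $q$, so we may assume $p\prec x\prec q$ for every triple $c=(p,x,q)$.
The schedule begins with the writes of the histories $\Wr(v_c).\Rd(p)$, for all $c$.
It then goes through the elements $x\in X$ in the order $\prec$, and for each of them performs three steps.
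\begin{enumerate}
\item For each triple $c=(p,x,q)$ with middle element $x$, schedule the write of $\Rd(p).\Wr(v'_c)$, directly followed by $\Rd(v'_c)$.
\item Schedule $\Wr(x)$, followed by all reads of $x$ in the instance.
\item For each triple $c=(p,x,q)$ with middle element $x$, schedule the write of $\Wr(v_c).\Rd(q)$, directly followed by $\Rd(v_c)$.
\end{enumerate}
The schedule ends with the writes of the histories $\Rd(q).\Wr(v'_c)$, for all $c$.

Every operation is scheduled once, and every read sees the value of the latest write.
It remains to check the order within the six histories of a triple.
For $\Wr(v_c).\Rd(p)$, the write is in the initial part.
For $\Rd(q).\Wr(v'_c)$, it is in the final part.
The histories $\Rd(p).\Wr(v'_c)$ and $\Wr(v_c).\Rd(q)$ are respected since $p\prec x$ and $x\prec q$.
The histories $\Rd(v'_c).\Rd(x)$ and $\Rd(x).\Rd(v_c)$ are respected by the order of the three steps.
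\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lemma:RMW}]
The outdegree of $s_0$ exceeds its indegree by one, the opposite holds for $s_N$, and all other vertices are balanced.
So an Eulerian trail from $s_0$ ends in $s_N$.
The return edge splits it into two trails from $s_0$ to $s_N$, the first and the second \emph{pass}.
We call the edges of the first pass \emph{early} and those of the second pass \emph{late}.
No edge of a gadget enters its first junction or leaves its second junction.
Hence, each pass crosses all gadgets, in order, and each of them once.

In every pair $(f,f')$ from~\eqref{Eq:Pairs}, the edge $f$ lies in an earlier gadget than $f'$.
The pair is therefore respected if and only if the following holds:
\begin{align}
\text{if } f' \text{ is early, then } f \text{ is early.} \label{Eq:Early}
\end{align}

Assume there is an Eulerian trail that respects all pairs.
In each variable gadget, exactly one of the two paths is early.
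We set the corresponding literal to true.
Consider a clause.
One of the edges $e,e'$ of its choice gadget is early.
If it is $e'$, then $o_3$ is early by~\eqref{Eq:Early}.
If it is $e$, then $pq$ is early.
In this case the first pass visits $p$, which it can only enter by $sp$ or $qp$.
So one of these edges is early, and then so is $o_1$ or $o_2$.
In all cases, the clause contains a true literal.

Conversely, fix a satisfying assignment.
In each variable gadget, the first pass takes the path of the true literal and the second pass takes the other one.
For each clause, we choose a true literal and route the passes through the or-gadget and the choice gadget as follows.
\begin{center}
\begin{tabular}{|c|l|l|l|}
\hline
Chosen literal & First pass & Second pass & Early among $sp,qp,e,e'$\\
\hline
first & $s\,p\,q\,s'$, then $e$ & $s\,q\,p\,s'$, then $e'$ & $sp$, $e$\\
second & $s\,q\,p\,q\,s'$, then $e$ & $s\,p\,s'$, then $e'$ & $qp$, $e$\\
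third & $s\,q\,s'$, then $e'$ & $s\,p\,q\,p\,s'$, then $e$ & $e'$\\
\hline
\end{tabular}
\end{center}
In each row, the two passes together use every edge of both gadgets exactly once.
So we obtain an Eulerian trail.
In the first row, $o_1$ and $pq$ are early.
In the second row, $o_2$ and $pq$ are early.
In the third row, $o_3$ is early.
Hence,~\eqref{Eq:Early} holds for all four pairs of the clause.
\end{proof}

\section{Proofs for Section~\ref{Section:Few}}
\label{Appendix:Few}

We think of an interleaving as being produced from left to right.
In each step, one of the sequences \emph{supplies} its next element.

\begin{proof}[Proof of Lemma~\ref{Lemma:Tapes}]
Assume the tapes execute $\gamma$.
For $i\in[1..k]$ and $j\in[1..r]$, let $p_i^j$ be the number of cells that $\tau_i$ has supplied before the command $j$.
We give counter $i$ the value $\min\{n,\lfloor p_i^j/L\rfloor\}$ at the $j$-th check.
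These values do not decrease with $j$, so they form a run.
Let the $j$-th check be $(i,i',v,v')$.
The cell that is matched with the command $j$ is either cell $p_i^j$ of $\tau_i$ and has a value different from $v$, or it is cell $p_{i'}^j$ of $\tau_{i'}$ and has a value different from $v'$.
The value of this cell is the value of the corresponding counter.
So the check does not fail.

Conversely, take a run in which no check fails.
Let $v_i^j$ be the value of counter $i$ at the $j$-th check, and let $v_i^0=0$.
We construct an interleaving such that, for all $i\in[1..k]$ and $j\in[1..r]$,
\begin{align}
v_i^j\cdot L\ \leq\ p_i^j\ \leq\ v_i^j\cdot L+j-1. \label{Eq:Pointer}
\end{align}
Consider the factor $0^F$ in front of the command $j$.
At its beginning, $\tau_i$ has supplied between $v_i^{j-1}L$ and $v_i^{j-1}L+j-1$ cells.
This is trivial for $j=1$ and follows from~\eqref{Eq:Pointer} for $j-1$ otherwise.
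If $v_i^j=v_i^{j-1}$, we do not advance $\tau_i$.
If $v_i^j>v_i^{j-1}$, the tape has supplied less than $v_i^jL$ cells, since $j-1<L$, and we advance it to exactly that number.
This establishes~\eqref{Eq:Pointer}.
It uses at most $F$ commands, because $\tau_1,\dots,\tau_k$ have $F$ cells in total.
The other commands of the factor are matched with cells of $\tau_0$, which has enough cells for all $r$ factors.

By~\eqref{Eq:Pointer}, the next cell of each $\tau_i$ exists and has value $v_i^j$.
Since the $j$-th check does not fail, one of these cells contains $j$.
We match it with the command $j$.
After the command $r$, exactly $F-r$ cells are left.
All of them contain $0$, so they can be matched with the rest of $\gamma$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lemma:Words}]
The word $yzyz$ is an interleaving of $yz$ and $yz$, and also of $yz$ and $zy$.
The word $yyzz$ is an interleaving of $yz$ and $yz$, but does not have $zy$ as a subsequence.
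Hence, for a cell $C$ and a command $g$ we have:
\begin{align}
g\in C\quad\text{if and only if}\quad \beta_j \text{ is an interleaving of } \alpha_j \text{ and } yz \text{ for all } j\in[0..r]. \label{Eq:Match}
\end{align}
If $g\in C$, then $\langle g\rangle$ is thus an interleaving of $\langle C\rangle$ and $(yz\%)^{r+1}$.
Applying this to each command of $\gamma$ proves the implication from left to right.

For the converse, fix an interleaving that yields $\langle\gamma\rangle$.
We show by induction that, at the beginning of each factor $\langle g\rangle$, every word $\langle\tau_i\rangle$ has supplied a whole number of encoded cells, and the helper has supplied a whole number of factors $yz\%$.

The letter $\#$ of $\langle g\rangle$ is supplied by some word $\langle\tau_i\rangle$, which thereby enters an encoded cell $\langle C\rangle$.
We call this word active.
The other encoded tapes are exhausted or have $\#$ as their next letter, so they do not contribute to the rest of $\langle g\rangle$.
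Consider the factors $\beta_j\$\%$ for $j=0,\dots,r$ in turn.
Assume that the active word is in front of $\alpha_j\$$ and the helper in front of $yz\%$, which is true for $j=0$.
Neither can pass its delimiter while $\beta_j$ is produced.
So each of them supplies exactly two of the four letters, and $\beta_j$ is an interleaving of $\alpha_j$ and $yz$.
Then the active word supplies $\$$ and the helper supplies $\%$, which gives the assumption for $j+1$.

At the end of $\langle g\rangle$, the active word has supplied exactly $\langle C\rangle$, and $g\in C$ by~\eqref{Eq:Match}.
This completes the induction.
The cells obtained in this way form an interleaving of the tapes that executes $\gamma$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lemma:Binary}]
If $w$ is an interleaving of $u_1,\dots,u_t$, we replace each letter by its code word and obtain $\psi(w)$ as an interleaving of $\psi(u_1),\dots,\psi(u_t)$.

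For the converse, fix an interleaving that yields $\psi(w)$.
Consider a code word $\psi(i)=ab^ia^tb^{\sigma t}$ in $\psi(w)$, and assume that so far each $\psi(u_j)$ has supplied a whole number of code words.
We show that $\psi(i)$ is supplied by a single word, as one of its code words.
The claim then follows by induction.

The first $a$ comes from some word, which we call active.
Let $\psi(i')$ be the code word that it enters.
All other words are exhausted or have $a$ as their next letter.
So the factor $b^i$ comes from the active word, and $i'\geq i$.

While $a^t$ is produced, each of the other $t-1$ words can supply at most one letter, since every code word starts with $ab$.
So the active word has to contribute, which is only possible if $i'=i$.
Let $e$ be the number of other words that contribute, and suppose $e>0$.
Then the active word has not finished its run $a^t$ and cannot supply any letter of $b^{\sigma t}$.
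Each of the $e$ words can supply at most $\sigma$ of these letters, and the remaining words none.
Since $\sigma e<\sigma t$, this is a contradiction.
Hence $e=0$.
The active word supplies all of $a^t$, and then also all of $b^{\sigma t}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lemma:Histories}]
The values are $a$, $b$, and the initial value $\bot$.

For simple operations, we obtain $h_i$ from $u_i$ by replacing each letter $c$ with $\Wr(c)$.
We obtain $h_0$ from $w$ by replacing each letter $c$ with $\Rd(c).\Wr(\bot)$.
If $w$ is an interleaving of the $u_i$, we schedule the writes of $h_1,\dots,h_t$ in the corresponding order and let each be followed by the next two operations of $h_0$.
This schedule is coherent.

Conversely, consider a coherent schedule.
For $j\in[1..|w|]$, look at the part between the $(j-1)$-st write of $h_0$ and its $j$-th read, where the first part starts at the beginning of the schedule.
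At the start of the part the location holds $\bot$, and at its end it holds the $j$-th letter of $w$.
So the part contains a write from $h_1,\dots,h_t$.
There are $|w|$ disjoint parts and $|w|$ such writes.
Hence, each part contains exactly one of them, and this write has the $j$-th letter of $w$ as its value.
It follows that $w$ is an interleaving of the $u_i$.

For read-modify-writes, we replace each letter $c$ of $u_i$ with $\RW(\bot,c)$ and each letter $c$ of $w$ with $\RW(c,\bot)$.
A schedule is coherent if and only if it is a sequence of factors $\RW(\bot,c).\RW(c,\bot)$, with the first operation from one of $h_1,\dots,h_t$ and the second from $h_0$.
Such a schedule exists if and only if $w$ is an interleaving of the $u_i$.
\end{proof}

\end{document}
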